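\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lhf}{\mathbf{LH}\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Extensions of groups of type $\Phi$]{A test module, tensor induction and the extension problem for groups of type $\Phi$}
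\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is of type $\Phi$, in the sense of Talelli, if its finite subgroups detect which of its modules have finite projective dimension. We prove that an extension of two groups of type $\Phi$ is again of type $\Phi$, over every commutative ring, and that the corresponding dimension is subadditive and invariant under commensurability. This solves the module theoretic form of the extension problem for classifying spaces for proper actions. Closure under extensions was known inside Kropholler's class $\lhf$. We assume no action on a finite dimensional complex. Instead we show that type $\Phi$ is equivalent to the finiteness of the projective dimension of one explicit module, and we apply tensor induction to that module. The module is defined over $\Z$. It follows that type $\Phi$ is preserved by every change of coefficients, and that its projective, flat and injective versions agree for countable groups.
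\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{intro}

Cohomological dimension behaves well under group extensions. If $N$ is a normal subgroup of $\Ga$ then $\cd\Ga\le \cd N+\cd \Ga/N$, and by a theorem of Serre \cite{Se} the dimension does not change when one passes to a torsion free overgroup of finite index. For groups with torsion the usual substitute for $\cd\Ga$ is the least dimension of a classifying space $\underline{E}\Ga$ for proper actions, and here much less is known. L\"uck \cite{Lu} showed that $\underline{E}\Ga$ has a finite dimensional model if $\underline{E}N$ and $\underline{E}(\Ga/N)$ do, provided that the finite subgroups of $\Ga/N$ have bounded order. The extension problem asks whether this bound is needed (see also \cite{Mi}).

In 2007 Talelli \cite{Ta} proposed a condition on modules as an algebraic counterpart to the existence of a finite dimensional model. We state it for an arbitrary nonzero commutative ring $k$, as in \cite{ET2}.

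\begin{definition}\label{defphi}
A group $\Ga$ is of \emph{type $\Phi$ over $k$} if $\pd_{k\Ga}M<\infty$ for every $k\Ga$-module $M$ such that the numbers $\pd_{kF}M$, where $F$ runs over the finite subgroups of $\Ga$, have a finite upper bound.
\end{definition}

These are the groups for which Mazza and Symonds \cite{MS} constructed their stable module category, and they are the setting for a number of recent papers (see \cite{Bi,DG,ER,ET2,GP}). The class is easily seen to be subgroup closed. For this class the extension problem reads as follows.

\begin{problem}\label{problem}
Let $1\to N\to\Ga\to Q\to 1$ be an exact sequence of groups in which $N$ and $Q$ are of type $\Phi$ over $k$. Is $\Ga$ of type $\Phi$ over $k$?
\end{problem}

\noindent\textbf{Remarks}
\begin{enumerate}
\item If $k$ has finite global dimension, then each $\pd_{kF}M$ is either infinite or at most the global dimension of $k$ (Lemma \ref{top}). So for $k=\Z$ Definition \ref{defphi} is Talelli's original one.
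\item For $k$ of finite global dimension the answer is known to be positive when $N$ and $Q$ belong to Kropholler's class $\lhf$. Inside that class, type $\Phi$ is equivalent to the existence of a bound on the projective dimensions of the injective modules (see \cite{CK,Ta,Bi}). Both this condition and membership in $\lhf$ pass to extensions (see \cite{GG,Kr}). This argument rests on actions on finite dimensional contractible complexes, which Definition \ref{defphi} does not provide.
\item To our knowledge no general answer has been given, even for $Q$ of order $2$. The parallel question for a related dimension, with $Q$ of prime order, is raised in \cite[Question 4.5.10]{SJG}.
\item A qualitative answer for finite $Q$ would not settle the problem. One needs a bound which does not depend on the order of $Q$. Note that the least dimension of $\underline{E}\Ga$ can increase by an arbitrarily large amount under a finite extension \cite{LN}.
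\end{enumerate}

Denote by $\PP_k(\Ga)$ the class of $k\Ga$-modules which are projective over every finite subgroup of $\Ga$, and put
$$\varphi_k(\Ga)=\sup\{\pd_{k\Ga}M : M\in\PP_k(\Ga)\}.$$
This number is finite exactly when $\Ga$ is of type $\Phi$ over $k$ (Lemma \ref{finite}). If the order of every finite subgroup is invertible in $k$, then it equals $\cd_k\Ga$. Our main result answers Problem \ref{problem} for all groups and all rings.

\begin{theorem}\label{main}
For every exact sequence of groups $1\to N\to\Ga\to Q\to 1$ we have
$$\varphi_k(\Ga)\le\varphi_k(N)+\varphi_k(Q).$$
In particular, the class of groups of type $\Phi$ over $k$ is closed under extensions.
\end{theorem}

The essential case is the following version of Serre's theorem, in which there is no restriction on torsion.

\begin{theorem}\label{index}
If $H$ is a subgroup of finite index in $\Ga$, then $\varphi_k(\Ga)=\varphi_k(H)$.
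\end{theorem}

Serre's proof applies tensor induction to a finite resolution of the trivial module. No suitable resolution is given to us, and we replace the trivial module by a larger one.

\begin{proposition}\label{test}
For every group $\Ga$ there is a $\Z$-free $\Z\Ga$-module $W_\Ga$, projective over every finite subgroup, such that
$$\varphi_k(\Ga)=\pd_{k\Ga}(k\otimes_\Z W_\Ga)\quad\text{for every } k.$$
\end{proposition}

The module $W_\Ga$ is obtained from $\Z$ by attaching infinitely many layers, each induced from finite subgroups. Modules filtered by such layers were studied by Dalezios and G\'omez \cite{DG}, whose proper cofibrant modules are their direct summands, and by Emmanouil and Talelli \cite[Section 2]{ET2}. The closest earlier result to Proposition \ref{test} is in \cite[Section 8]{DG}. There, for $k$ of finite global dimension, embeddings of $k$ in a module of finite projective dimension with proper cofibrant cokernel are characterized by conditions on Gorenstein projective modules. Our key observation is that an embedding of the kind we construct survives tensor induction (Proposition \ref{power}).

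Theorem \ref{index} yields a projectivity criterion of the type of Chouinard's theorem \cite{Ch}.

\begin{corollary}\label{chouinard}
Suppose that $\Ga$ has a subgroup $H$ of finite index which is of type $\Phi$ over $k$. A $k\Ga$-module is projective if it is projective over $H$ and over every finite elementary abelian subgroup of $\Ga$.
\end{corollary}

Proposition \ref{test} has some further consequences. Replacing projective dimension by flat or injective dimension in Definition \ref{defphi}, one obtains the groups of type $\Phi_{flat}$ and $\Phi_{inj}$ of \cite{ER,ET1}. It is known that $\Phi_{inj}$ implies $\Phi_{flat}$. Change of coefficients is treated in \cite[Lemma 1.2]{ET2}, which shows that type $\Phi$ is preserved along flat ring epimorphisms of finite projective dimension.

\begin{theorem}\label{other}
Let $\Ga$ be a group.
\begin{enumerate}
\item For every nonzero commutative $k$-algebra $K$ we have $\varphi_K(\Ga)\le\varphi_k(\Ga)$.
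\item Over any $k$ we have $\Phi\Rightarrow\Phi_{inj}\Rightarrow\Phi_{flat}$. The first implication is an equivalence if $k$ has finite global dimension, and both are equivalences if $\Ga$ is countable.
\item If $\Ga$ is countable, then it is of type $\Phi$ over $\Z$ if and only if the numbers $\varphi_K(\Ga)$, where $K$ runs over the prime fields, have a finite upper bound.
\item The class of groups of type $\Phi_{flat}$ over $k$ is closed under extensions.
\end{enumerate}
\end{theorem}

Our arguments do not produce spaces, and we do not decide the extension problem for $\underline{E}\Ga$ itself.

Section \ref{general} contains some preliminary lemmas and the construction of $W_\Ga$. Theorem \ref{index} and Corollary \ref{chouinard} are proved in Section \ref{finite section}, Theorem \ref{main} in Section \ref{extension section}, and Theorem \ref{other} in Section \ref{other section}.

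\section{Generalities and the test module}\label{general}

Unadorned $\otimes$ and $\Hom$ are taken over $k$ and carry the diagonal action. We write $\pd_\Ga$ for $\pd_{k\Ga}$. For a subgroup $H$ of $\Ga$, a $kH$-module $V$ and a $k\Ga$-module $M$ there is the projection formula
\begin{equation}\label{projection}
(\Ind_H^\Ga V)\otimes M\cong \Ind_H^\Ga(V\otimes M).
\end{equation}
The case $H=1$ shows that the tensor product of a projective $k\Ga$-module and a $k$-projective $k\Ga$-module is projective. Note that the modules in $\PP_k(\Ga)$ are $k$-projective.

The first two lemmas are standard (compare \cite[VIII.2]{Br} and \cite{Au}).

\begin{lemma}\label{top}
Let $H$ have finite index in $\Ga$. If $\pd_\Ga M<\infty$, then $\pd_\Ga M=\pd_H M$.
\end{lemma}

\begin{proof}
We may assume that $M\ne0$. Let $n=\pd_\Ga M$ and choose $B$ with $\Ext^n_\Ga(M,B)\neq 0$. The functor $\Ext^n_\Ga(M,-)$ is right exact and $\Ind_H^\Ga B$ maps onto $B$, so $\Ext^n_\Ga(M,\Ind_H^\Ga B)\ne0$. Induction from $H$ agrees with coinduction, so this group is $\Ext^n_H(M,B)$. Hence $\pd_HM\ge n$. The opposite inequality holds for every subgroup.
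\end{proof}

\begin{lemma}\label{chain}
Let $A$ be the union of a chain of submodules $0=A_0\subseteq A_1\subseteq\cdots$, let $B$ be a module, and let $j\geq1$. If $\Ext^j(A_i/A_{i-1},B)=0$ for all $i\geq1$, then $\Ext^j(A,B)=0$. In particular $\pd A\le\sup_i\pd(A_i/A_{i-1})$.
\end{lemma}

\begin{proof}
After replacing $B$ by a cosyzygy we may assume that $j=1$. Let $0\to B\to E\to A\to0$ be exact and let $E_i$ be the preimage of $A_i$. If $s$ is a section over $A_{i-1}$, then $E_i/s(A_{i-1})$ is an extension of $A_i/A_{i-1}$ by $B$. It splits, and therefore $s$ extends to a section over $A_i$. The union of these sections splits $E$.
\end{proof}

\begin{lemma}\label{finite}
The group $\Ga$ is of type $\Phi$ over $k$ if and only if $\varphi_k(\Ga)<\infty$.
\end{lemma}

\begin{proof}
The class $\PP_k(\Ga)$ is closed under direct sums, so if $\varphi_k(\Ga)=\infty$ then it contains a module of infinite projective dimension. Conversely, if $\pd_FM\le d$ for all finite $F$, then the $d$-th syzygy of $M$ over $k\Ga$ lies in $\PP_k(\Ga)$, and $\pd_\Ga M\le d+\varphi_k(\Ga)$.
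\end{proof}

We now describe the modules which will take the place of the trivial module.

\begin{definition}\label{proper}
A $k\Ga$-module $V$ is \emph{properly graded} if $V=\bigoplus_{x\in X}V_x$, where $X$ is a $\Ga$-set with finite stabilizers, each $V_x$ is a projective $k$-module, and $gV_x=V_{gx}$ for all $g\in\Ga$ and $x\in X$.

A \emph{proper enlargement} of $k$ over $\Ga$ is a $k\Ga$-module $W$ which is the union of a chain of submodules
$$k=W_0\subseteq W_1\subseteq W_2\subseteq\cdots$$
in which $W_0$ is the trivial module and $W_i/W_{i-1}$ is properly graded for every $i\ge1$.
\end{definition}

A properly graded module is the direct sum of the modules $\Ind_{\Ga_x}^\Ga V_x$, where $x$ runs over representatives of the orbits. Free modules are properly graded, and so is the tensor product of a properly graded module with any $k$-projective $k\Ga$-module. The chain in a proper enlargement splits over $k$, so $W$ and $W/k$ are $k$-projective. Both notions are preserved by restriction to subgroups and by extension of scalars.

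\begin{lemma}\label{summand}
Let $M\in\PP_k(\Ga)$.
\begin{enumerate}
\item If $V$ is properly graded, then $V\otimes M$ is projective.
\item If $W$ is a proper enlargement of $k$, then $M$ is a direct summand of $W\otimes M$, and $\pd_\Ga M\le\pd_\Ga W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{projection}, $V\otimes M$ is a direct sum of modules $\Ind_{\Ga_x}^\Ga(V_x\otimes M)$. The group $\Ga_x$ is finite, so $M$, and with it $V_x\otimes M$, is projective over $\Ga_x$. This proves (1).

By (1) and Lemma \ref{chain}, the last term of the exact sequence
\begin{equation}\label{basic}
0\to M\to W\otimes M\to (W/k)\otimes M\to0
\end{equation}
is projective, so the sequence splits. Tensoring a projective resolution of $W$ with $M$ gives a projective resolution of $W\otimes M$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
We first work over $\Z$. For a finite subgroup $F$ put $\nu_F=\sum_{f\in F}f$. Let $J$ be the $\Z\Ga$-module with a generator $u$, a generator $b_F$ for each finite subgroup $F$, and the relations
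$$gu=u\quad(g\in\Ga),\qquad \nu_Fb_F=u.$$
Equivalently, $J$ is the pushout of the augmentation $\bigoplus_F\Z[\Ga/F]\to\Z$ and the injective map $\bigoplus_F\Z[\Ga/F]\to\bigoplus_F\Z\Ga b_F$ which sends $gF$ to $g\nu_Fb_F$. Hence there is an exact sequence
$$0\to\Z u\to J\to\bigoplus_F\Ind_F^\Ga(\Z F/\Z\nu_F)\to0$$
with $\Z u\cong\Z$. Each $\Z F/\Z\nu_F$ is $\Z$-free. So $J/\Z u$ is properly graded and $J$ is $\Z$-free. Define
$$W_\Ga=\varinjlim\,(\Z\to J\to J\otimes J\to J\otimes J\otimes J\to\cdots),$$
where each map is $y\mapsto y\otimes u$. The map into $J^{\otimes i}$ is injective, and its cokernel $J^{\otimes(i-1)}\otimes(J/\Z u)$ is properly graded. Thus $W_\Ga$ is a proper enlargement of $\Z$. In particular it is $\Z$-free.

Fix a finite subgroup $F$. Over $F$, the map $\Z\to J$ is the composition of the maps $\Z\to\Z F$, $1\mapsto\nu_F$, and $\Z F\to J$, $a\mapsto ab_F$. Hence $J^{\otimes i}\to J^{\otimes(i+1)}$ factors through the projective $\Z F$-module $L_i=J^{\otimes i}\otimes\Z F$, and $W_\Ga=\varinjlim L_i$ over $F$. The telescope sequence
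$$0\to\bigoplus_iL_i\to\bigoplus_iL_i\to W_\Ga\to0$$
shows that $\pd_FW_\Ga\le1$. Since $W_\Ga$ is $\Z$-free, Lemma \ref{top}, applied to the trivial subgroup of $F$, shows that $W_\Ga$ is projective over $F$.

Now let $k$ be arbitrary and put $W=k\otimes_\Z W_\Ga$. Since $W\in\PP_k(\Ga)$ we have $\pd_\Ga W\le\varphi_k(\Ga)$. Since $W$ is a proper enlargement of $k$, Lemma \ref{summand} gives $\varphi_k(\Ga)\le\pd_\Ga W$.
\end{proof}

\begin{corollary}\label{minimum}
The number $\varphi_k(\Ga)$ is the least projective dimension of a proper enlargement of $k$ over $\Ga$. If $H$ is a subgroup of $\Ga$, then $\varphi_k(H)\le\varphi_k(\Ga)$.
\end{corollary}

\begin{proof}
By Lemma \ref{summand}, every proper enlargement has projective dimension at least $\varphi_k(\Ga)$, and $k\otimes_\Z W_\Ga$ attains this value. For the second claim restrict this module to $H$.
\end{proof}

\section{Closure under finite extensions}\label{finite section}

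In this section $H$ is a subgroup of finite index $m$ in $\Ga$. We recall the definition of tensor induction (see \cite[Chapter 5]{Ev}). Choose representatives $t_1,\dots,t_m$ for the left cosets of $H$, and for $g\in\Ga$ write
$$gt_j=t_{g(j)}h_j(g),\qquad h_j(g)\in H.$$
If $X$ is an $H$-set, then $\Ga$ acts on $X^m$: the entry of $g(x_1,\dots,x_m)$ in position $g(j)$ is $h_j(g)x_j$. If $A$ is a $kH$-module, the same formula makes $A^{\otimes m}$ a $k\Ga$-module. If $C$ is a complex of $kH$-modules, the formula, with the usual sign for permuting homogeneous factors, makes $C^{\otimes m}$ a complex of $k\Ga$-modules. These constructions are functorial.

\begin{lemma}\label{stabilizer}
Let $X$ be an $H$-set and let $\xi=(x_1,\dots,x_m)\in X^m$. If at least one $x_j$ has a finite stabilizer in $H$, then $\xi$ has a finite stabilizer in $\Ga$.
\end{lemma}

\begin{proof}
The subgroup $\Ga_\xi\cap t_jHt_j^{-1}$ has finite index in $\Ga_\xi$. An element $g$ of this subgroup satisfies $g(j)=j$, so $h_j(g)=t_j^{-1}gt_j$ fixes $x_j$. There are only finitely many such $g$.
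\end{proof}

It is important that a single entry suffices here. This is what allows some of the tensor factors below to be trivial modules.

\begin{proposition}\label{power}
If $W$ is a proper enlargement of $k$ over $H$, then $W^{\otimes m}$ is a proper enlargement of $k$ over $\Ga$.
\end{proposition}

\begin{proof}
Let $(W_i)$ be the chain of Definition \ref{proper}. For $s\ge0$ put
$$Z_s=\sum_{i_1+\dots+i_m\le s}W_{i_1}\otimes\cdots\otimes W_{i_m}\subseteq W^{\otimes m}.$$
These are $k\Ga$-submodules, their union is $W^{\otimes m}$, and $Z_0=k^{\otimes m}$ is the trivial module. Put $G_0=k$ and $G_i=W_i/W_{i-1}$ for $i\ge1$. As the chain $(W_i)$ splits over $k$, the natural map
$$\bigoplus_{i_1+\dots+i_m=s}G_{i_1}\otimes\cdots\otimes G_{i_m}\longrightarrow Z_s/Z_{s-1}$$
is bijective for $s\geq1$. It is $\Ga$-equivariant, the left side being a submodule of the tensor induced module $(\bigoplus_iG_i)^{\otimes m}$.

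For $i\ge1$ choose a proper grading $G_i=\bigoplus_{x\in X_i}V_x$. Let $X_0=\{*\}$ and $V_*=k$, and let $X$ be the disjoint union of the $H$-sets $X_i$, $i\ge0$. Then $Z_s/Z_{s-1}$ is the direct sum of the projective $k$-modules $V_{x_1}\otimes\cdots\otimes V_{x_m}$, indexed by the $\Ga$-set
$$\coprod_{i_1+\dots+i_m=s}X_{i_1}\times\cdots\times X_{i_m}\subseteq X^m,$$
and $\Ga$ permutes the summands as it permutes the indices. Since $s\ge1$, every index has an entry different from $*$. By Lemma \ref{stabilizer} its stabilizer is finite. So $Z_s/Z_{s-1}$ is properly graded.
\end{proof}

The next lemma is the step which goes back to Serre.

\begin{lemma}\label{resolution}
Let $W$ be a $k$-projective $kH$-module with $\pd_HW<\infty$. Then $W^{\otimes m}$ has a resolution of finite length by properly graded $k\Ga$-modules.
\end{lemma}

\begin{proof}
By Eilenberg's trick \cite[VIII.2]{Br}, $W$ has a free resolution $P\to W$ of finite length. Since $W$ is $k$-projective, the map $P\to W$ is a homotopy equivalence over $k$, and hence so is $P^{\otimes m}\to W^{\otimes m}$. Thus $P^{\otimes m}$ is a resolution of finite length of the $k\Ga$-module $W^{\otimes m}$.

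Each $P_j$ has a $k$-basis $Y_j$ on which $H$ acts freely. Let $Y$ be the disjoint union of the $Y_j$. Each term of $P^{\otimes m}$ is a direct sum of modules $k\cdot y_1\otimes\cdots\otimes y_m$, indexed by a $\Ga$-invariant subset of $Y^m$, and $\Ga$ permutes these summands accordingly. The signs do not affect this. All stabilizers are finite by Lemma \ref{stabilizer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
By Corollary \ref{minimum} it is enough to show that $\varphi_k(\Ga)\le\varphi_k(H)$, and we may assume that $\varphi_k(H)$ is finite. Then there is a proper enlargement $W$ of $k$ over $H$ with $\pd_HW<\infty$.

Let $M\in\PP_k(\Ga)$. Tensor the resolution of Lemma \ref{resolution} with $M$. The result is exact because $M$ is $k$-projective, and by Lemma \ref{summand}(1) it is a projective resolution of $W^{\otimes m}\otimes M$ of finite length. By Proposition \ref{power} and Lemma \ref{summand}(2), $M$ is a direct summand of $W^{\otimes m}\otimes M$. Hence $\pd_\Ga M<\infty$. Since $M$ restricts to a module in $\PP_k(H)$, Lemma \ref{top} now gives
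$$\pd_\Ga M=\pd_HM\le\varphi_k(H),$$
as required.
\end{proof}

\begin{remark}
The last two steps, tensoring $M$ with a complex of finite length made of induced modules and then applying Lemma \ref{top}, are used by Aljadeff and Meir \cite[Section 4]{AM} for groups in $\lhf$. There the complex is a cellular chain complex and resolves the trivial module.
\end{remark}

\begin{proof}[Proof of Corollary \ref{chouinard}]
Chouinard's theorem \cite{Ch} states that a module over the group ring of a finite group is projective if its restrictions to the elementary abelian subgroups are. So the given module $M$ lies in $\PP_k(\Ga)$. By Theorem \ref{index} it has finite projective dimension, and by Lemma \ref{top} it is projective.
\end{proof}

\section{Closure under arbitrary extensions}\label{extension section}

The bound in Theorem \ref{index} does not depend on the index. We can therefore apply it to the preimages of all the finite subgroups of $Q$ at once.

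\begin{proof}[Proof of Theorem \ref{main}]
Put $n=\varphi_k(N)$ and $q=\varphi_k(Q)$. We may assume that both are finite. Let $M\in\PP_k(\Ga)$, and regard $kQ$-modules as $k\Ga$-modules by inflation. We claim that
\begin{equation}\label{claim}
\pd_\Ga(V\otimes M)\le n\quad\text{for every properly graded $kQ$-module $V$.}
\end{equation}
Write $V=\bigoplus_{x\in X}V_x$. The stabilizer $\Ga_x$ of $x$ in $\Ga$ contains $N$ as a subgroup of finite index, so $\varphi_k(\Ga_x)=n$ by Theorem \ref{index}. As $V_x$ is $k$-projective, the module $V_x\otimes M$ lies in $\PP_k(\Ga_x)$, and so it has projective dimension at most $n$ over $\Ga_x$. By \eqref{projection}, $V\otimes M$ is a direct sum of modules $\Ind_{\Ga_x}^\Ga(V_x\otimes M)$. Induction does not increase projective dimension, and \eqref{claim} follows.

Let $W$ be a proper enlargement of $k$ over $Q$ with $\pd_QW=q$, and let $P\to W$ be a projective resolution over $kQ$ of length $q$. Each $P_j$ is a direct summand of a free $kQ$-module, so $\pd_\Ga(P_j\otimes M)\le n$ by \eqref{claim}. The resolution $P\otimes M\to W\otimes M$ then gives
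$$\pd_\Ga(W\otimes M)\le n+q.$$
By \eqref{claim} and Lemma \ref{chain} we also have $\pd_\Ga((W/k)\otimes M)\le n$. The exact sequence
$$0\to M\to W\otimes M\to(W/k)\otimes M\to0$$
now shows that $\pd_\Ga M\le n+q$. The last assertion of the theorem follows from Lemma \ref{finite}.
\end{proof}

\section{Other coefficients and other dimensions}\label{other section}

We begin with flat dimension. Let $\psi_k(\Ga)$ be the supremum of $\fd_{\Ga}M$ over the $k\Ga$-modules $M$ which are flat over every finite subgroup. The proof of Lemma \ref{finite} shows that $\Ga$ is of type $\Phi_{flat}$ over $k$ if and only if $\psi_k(\Ga)<\infty$.

\begin{proposition}\label{flat}
We have $\psi_k(\Ga)=\fd_\Ga(k\otimes_\Z W_\Ga)$. Moreover, $\psi_k(\Ga)\le\psi_k(N)+\psi_k(Q)$ for every exact sequence $1\to N\to\Ga\to Q\to1$.
\end{proposition}

\begin{proof}
By Lazard's theorem a flat module is a filtered colimit of free modules. Hence the tensor product of a flat $k\Ga$-module and a $k$-flat one is flat. We also use that the modules of flat dimension at most $n$ are closed under extensions and filtered colimits.

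Let $M$ be flat over every finite subgroup. By \eqref{projection}, $V\otimes M$ is flat for every properly graded $V$. So for every proper enlargement $W$ the last term of \eqref{basic} is flat, and
\begin{equation}\label{flatbound}
\fd_\Ga M\le\fd_\Ga(W\otimes M)\le\fd_\Ga W.
\end{equation}
As $k\otimes_\Z W_\Ga$ is itself flat over every finite subgroup, the first claim follows.

Next let $H$ have finite index $m$ in $\Ga$, with $\psi_k(H)<\infty$. Let $P$ be a flat resolution of finite length of $W=k\otimes_\Z W_H$. Since $W$ and the $P_j$ are $k$-flat, $P^{\otimes m}$ is a resolution of $W^{\otimes m}$. Forgetting its differential, $P$ is a filtered colimit of graded free $kH$-modules. By the proof of Lemma \ref{resolution}, each term of $P^{\otimes m}$ is thus a filtered colimit of properly graded modules. Hence $P^{\otimes m}\otimes M$ is a flat resolution of $W^{\otimes m}\otimes M$ of finite length. By Proposition \ref{power} and \eqref{flatbound}, the number $d=\fd_\Ga M$ is finite.

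The functor $\Tor_d^\Ga(-,M)$ is left exact, and every right module $A$ embeds in the module coinduced from its restriction to $H$, which is $\Ind_H^\Ga A$. So $\Tor_d^\Ga(A,M)$ embeds in $\Tor_d^H(A,M)$, and $d=\fd_HM$. This proves that $\psi_k(\Ga)\le\psi_k(H)$.

The proof in Section \ref{extension section} now applies with flat dimension in place of projective dimension. Lemma \ref{chain} is replaced by closure under extensions and filtered colimits, and the terms of a flat resolution of $k\otimes_\Z W_Q$ are filtered colimits of free $kQ$-modules.
\end{proof}

\begin{lemma}\label{injective}
If a $k\Ga$-module $M$ is injective over every finite subgroup, then its injective dimension is at most $\varphi_k(\Ga)$.
\end{lemma}

\begin{proof}
If $T$ is a $k$-projective $k\Ga$-module and $A$ is any $k\Ga$-module, then tensoring a projective resolution of $A$ with $T$ gives
\begin{equation}\label{adjoint}
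\Ext^j_\Ga(A,\Hom(T,M))\cong\Ext^j_\Ga(A\otimes T,M).
\end{equation}
If $T$ is properly graded, then $A\otimes T$ is a direct sum of modules induced from finite subgroups, and the right side vanishes for $j>0$. By Lemma \ref{chain} the same holds for $T=W/k$, where $W=k\otimes_\Z W_\Ga$. Hence $\Hom(T,M)$ is injective when $T$ is projective and when $T=W/k$.

It follows that the exact sequence
$$0\to\Hom(W/k,M)\to\Hom(W,M)\to M\to0$$
splits. A projective resolution $P\to W$ splits over $k$, so $\Hom(P,M)$ is an injective resolution of $\Hom(W,M)$. The lemma follows from Proposition \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
Put $W=k\otimes_\Z W_\Ga$.

(1) A projective resolution of $W$ splits over $k$. Tensoring it with $K$ therefore gives a projective resolution of $K\otimes_\Z W_\Ga$ over $K\Ga$. Now apply Proposition \ref{test}.

(2) Suppose that $\Ga$ is of type $\Phi$. If $M$ has injective dimension at most $d$ over every finite subgroup, then Lemma \ref{injective} applies to its $d$-th cosyzygy. So $\Ga$ is of type $\Phi_{inj}$.

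Suppose that $\Ga$ is of type $\Phi_{inj}$. The character module $\Hom_\Z(W,\Q/\Z)$ is injective over every finite subgroup, so it has finite injective dimension. Hence $\fd_\Ga W<\infty$, and $\Ga$ is of type $\Phi_{flat}$ by Proposition \ref{flat}.

Suppose in addition that $k$ has finite global dimension $d$. Let $B$ be any $k\Ga$-module and let $F$ be a finite subgroup. For every $kF$-module $A$, the module $A\otimes W$ is a direct summand of a module induced from the trivial subgroup, so $\pd_F(A\otimes W)\le d$. The isomorphism \eqref{adjoint} holds for every group and every coefficient module, so $\Hom(W,B)$ has injective dimension at most $d$ over $F$. It therefore has finite injective dimension over $\Ga$, and
$$\Ext^j_\Ga(W,B)\cong\Ext^j_\Ga(k,\Hom(W,B))=0\quad\text{for large } j.$$
If $\pd_\Ga W$ were infinite, we could choose modules $B_j$ with $\Ext_\Ga^j(W,B_j)\ne0$ for every $j$, and $B=\prod_jB_j$ would contradict this. So $\Ga$ is of type $\Phi$.

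Finally let $\Ga$ be countable and $k$ arbitrary. Then $W_\Ga$ is countable, so it has a resolution by countably generated free $\Z\Ga$-modules. Tensoring with $k$ gives such a resolution of $W$ over $k\Ga$, all of whose syzygies are countably presented. A countably presented flat module has projective dimension at most one \cite{Je}. Hence
\begin{equation}\label{countable}
\psi_k(\Ga)\le\varphi_k(\Ga)\le\psi_k(\Ga)+1,
\end{equation}
and $\Phi_{flat}$ implies $\Phi$.

(3) One direction follows from (1). For the other, suppose that $\varphi_K(\Ga)\le n$ for every prime field $K$. Call a right $\Z\Ga$-module $A$ \emph{good} if $\Tor_j^{\Z\Ga}(A,W_\Ga)=0$ for all $j>n$. Since $W_\Ga$ is $\Z$-free, every right $K\Ga$-module $A$ satisfies
$$\Tor_j^{\Z\Ga}(A,W_\Ga)\cong\Tor_j^{K\Ga}(A,K\otimes_\Z W_\Ga),$$
and is therefore good. By taking extensions and filtered colimits we see that all $\Z$-torsion modules are good. If $A$ is $\Z$-torsion free, the exact sequence
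$$0\to A\to A\otimes_\Z\Q\to A\otimes_\Z\Q/\Z\to0$$
shows that $A$ is good. Thus every module is good, so $\psi_\Z(\Ga)\le n$ by Proposition \ref{flat}. By \eqref{countable} we get $\varphi_\Z(\Ga)\le n+1$.

(4) This is contained in Proposition \ref{flat}.
\end{proof}

\end{document}
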